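\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\shift}{\mathrm{shift}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\eps}{\varepsilon}

\title{Untangling a Planar Graph: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  To untangle a straight-line drawing of a planar graph is to move
  vertices until the drawing is plane.  Goaoc, Kratochv\'{\i}l,
  Okamoto, Shin, Spillner, and Wolff showed that the minimum number of
  moves is NP-hard to compute and to approximate within~$n^{1-\eps}$.
  We obtain both statements from one reduction, which starts from
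  \textsc{Partition} and produces a caterpillar and a matching.

  The same authors showed that $\sqrt{(l+1)/2}$ vertices can stay
  fixed if a triangulation has a suitable $l$-vertex path with all
  chords on one side.  From this they derived the bounds $\sqrt{n/2}$
  for outerplanar graphs and $\sqrt{((\log n)-1)/\log\log n}$ for
  planar graphs.  We prove these results by a sweep that places each
  vertex once and needs no graph-drawing theorem.
\end{abstract}

\begin{center}
  \textbf{Keywords:} Graph drawing, untangling, hardness of
  approximation, canonical ordering.
\end{center}

\section{Introduction}

A \emph{drawing} of a graph puts the vertices on distinct points and
represents the edges by line segments.  It is \emph{plane} if edges
meet only in common endpoints and no vertex lies in the interior of an
edge.  For a drawing~$\delta$ of an $n$-vertex planar graph~$G$, let
$\shift(G,\delta)$ be the least number of vertices whose relocation
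makes~$\delta$ plane.  Put $\fix(G,\delta)=n-\shift(G,\delta)$, and
let $\fix(G)$ be the smallest value that $\fix(G,\delta)$ takes.

Goaoc et al.~\cite{goaoc} proved one main result on each of the two
parameters.  We give simpler proofs of both.

\begin{itemize}
\item Computing $\shift(G,\delta)$ is NP-hard, and so is approximating
  $\shift(G,\delta)+1$ within~$n^{1-\eps}$
  (Theorem~\ref{thm:hardness}).  The original proof lays out a planar
  3-SAT formula with variable blocks and two kinds of switches, and
  then modifies this layout to create a gap.  Our construction is a
  short list of explicit coordinates, and it shows that the theorem
  holds for forests.

\item If a triangulation has an $l$-vertex path that joins two outer
  vertices and has no chord on the side of the third, then
  $\fix(G)\ge\sqrt{(l+1)/2}$ (Theorem~\ref{thm:main}).  The bounds for
  outerplanar and planar graphs follow (Corollary~\ref{cor:outer} and
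  Theorem~\ref{thm:planar}).  The original proof moves path vertices
  repeatedly while keeping faces star-shaped, and fills the faces by a
  theorem of Hong and Nagamochi~\cite{hn}.  We use a pigeonhole
  argument to make \emph{every} chord start at a movable vertex.  This
  allows us to draw the graph from right to left.
\end{itemize}

Apart from elementary facts about plane graphs, we rely only on the
NP-hardness of \textsc{Partition}, the Erd\H{o}s--Szekeres theorem,
and Menger's theorem.

\section{Previous and Related Work}

The following classical result was first applied to untangling by Pach
and Tardos~\cite{pt}.

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{es}]\label{thm:es}
  Every sequence of $k$ distinct reals has a monotone subsequence with
  at least $\sqrt{k}$ terms.
\end{theorem}

Bose et al.~\cite{bose} proved $\fix(G)\in\Omega(n^{1/4})$ for all
planar graphs, which is asymptotically better than
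Theorem~\ref{thm:planar}.  Their proof uses the path theorem of Goaoc
et al.\ as a black box.  Ravsky and Verbitsky~\cite{rv} derived the
outerplanar bound from track drawings.  A different route to the path
theorem is the characterization of free sets by Da Lozzo et
al.~\cite{dalozzo} and Dujmovi\'c et al.~\cite{free}, which rests on
Tutte embeddings and a continuity argument for linear systems; see the
survey~\cite{survey}.

In Section~\ref{sec:lower} we keep the overall plan of~\cite{goaoc}:
find a path from a large degree or a large diameter, fix vertices that
span no chord, and push the other path vertices down.
Lemma~\ref{lem:disc} is a variant of the canonical ordering of de
Fraysseix, Pach, and Pollack~\cite{fpp}, combined with the familiar
device of placing each new vertex very high.  A sweep that sends
movable vertices far away was used for trees in~\cite{bose}.  What we
add is the one-sided choice of fixed vertices in
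Lemma~\ref{lem:count}, and the decomposition that it makes possible.

Verbitsky~\cite{verbitsky} gave a short proof that untangling a
matching is NP-hard, using the hardness of independent set in segment
graphs.  For his instances, $\shift(G,\delta)$ is a vertex cover
number and can be approximated within a factor of~2, so they do not
give the inapproximability result.  Our reduction borrows two ideas.
Kostitsyna et al.~\cite{klps} encoded \textsc{Partition} by a path
that passes through fences with two slits each, in their work on
minimum-link paths.  Making an object costly to move by taking many
copies of it is from~\cite{goaoc}.

\section{Complexity}

An instance of \textsc{Partition} consists of positive integers
$a_1,\dots,a_m$ in binary, with $m\ge2$.  It is \emph{solvable} if
$\sum_i s_ia_i=0$ for some signs $s_i\in\{-1,1\}$.  Deciding
solvability is NP-hard~\cite{karp}.

\begin{lemma}\label{lem:gap}
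  Given such an instance and an integer $N\ge1$, one can construct a
  drawing~$\delta$ of a forest~$G$ with at most $16mN$ vertices, in
  time polynomial in~$N$ and the size of the instance, such that
  $\shift(G,\delta)\le m-1$ if the instance is solvable, and
  $\shift(G,\delta)\ge N$ otherwise.
\end{lemma}

\begin{proof}
  We will force a path to have its vertices near points $(2i,y_i)$,
  where $y_0=y_m=0$, and to cross the line $x=2i-1$ at a height near
  $a_i$ or~$-a_i$.  The alternating sum of these heights telescopes to
  zero.  Let
  \[
    A=\sum_i a_i,\qquad \gamma=\frac1{4m},\qquad
    \eta=\frac{\gamma}{400A}.
  \]
  The forest has a \emph{spine} $v_1,\dots,v_{m-1}$, which is a path
  with $v_i$ initially at $(2i,1)$.  Everything else comes in
  \emph{bundles}.  A bundle has $N$ members, one for each
  $t\in\{\eta/N,2\eta/N,\dots,\eta\}$.  A member is either a leaf
  attached to the spine or an isolated edge.
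  \begin{itemize}
  \item \emph{Terminals} (two bundles): a leaf at $(t,0)$ attached
    to~$v_1$, and a leaf at $(2m+t,0)$ attached to~$v_{m-1}$.
  \item \emph{Anchors} (one bundle for each $1\le i<m$): a leaf at
    $(2i+t,-3A)$ attached to~$v_i$.
  \item \emph{Tubes} (two bundles for each $1\le i<m$): the edges
    $\{2i\pm(\eta+t)\}\times[-4A,-2A]$.
  \item \emph{Lids} (two bundles for each $1\le i<m$): the edges
    $[2i-\frac12,2i+\frac12]\times\{\pm(5A+t)\}$.
  \item \emph{Fences} (three bundles for each $1\le i\le m$): the
    edges $\{2i-1+t\}\times J$.  Here $J$ is one of the three
    intervals that remain of $[-7A,7A]$ when we remove the two
    \emph{slits} $(a_i-\gamma,a_i+\gamma)$ and
    $(-a_i-\gamma,-a_i+\gamma)$.
  \end{itemize}
  There are $m-1+(15m-7)N\le16mN$ vertices, and the isolated edges are
  pairwise disjoint.  Both directions of the proof use the following
  estimate.
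  \begin{itemize}
  \item[$(*)$] Let a segment join $(x,y)$ to $(x',y')$, where
    $|x-(2i-2)|,|x'-2i|\le28\eta$ and $|y|,|y'|\le6A$.  Then its
    height over $[2i-1,2i-1+\eta]$ differs from $(y+y')/2$ by less
    than~$\gamma$.
  \end{itemize}
  Indeed, the absolute value of its slope is at most $12A$, the
  abscissae in question are within $29\eta$ of that of its midpoint,
  and $12A\cdot29\eta<\gamma$.

  \smallskip
  First suppose that $\sum_i s_ia_i=0$.  Put
  $y_i=2(-1)^i\sum_{j\le i}s_ja_j$.  Then $y_0=y_m=0$ and
  $(y_{i-1}+y_i)/2=\pm a_i$.  Also $|y_i|\le A$, because
  $\sum_{j\le i}s_ja_j=-\sum_{j>i}s_ja_j$.  Move each $v_i$ to
  $(2i,y_i)$.  The spine and terminal edges stay in the band
  $|y|\le A$, so they avoid tubes and lids.  By~$(*)$ they pass the
  fences through slits.  The anchor edges at~$v_i$ lie in
  $[2i,2i+\eta]\times[-3A,A]$, which meets only edges incident
  to~$v_i$.  The edges at~$v_i$ leave it in distinct directions; for
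  terminal edges this holds since $y_1,y_{m-1}\ne0$.  So the drawing
  is plane after at most $m-1$ moves.

  \smallskip
  Now suppose that fewer than $N$ moves make the drawing plane.  Then
  every bundle has a member that did not move.  We consider only the
  spine and one such member per bundle.  Call the two terminals $v_0$
  and~$v_m$, and let $(x_i,y_i)$ be the final position of~$v_i$.  We
  claim that
  \[
    |x_i-2i|\le28\eta \quad\text{and}\quad |y_i|\le6A
    \qquad\text{for } 0\le i\le m.
  \]
  This is clear for the terminals, and also if $v_i$ lies in the
  rectangle spanned by its two tube edges.  Otherwise the edge from
  the anchor to~$v_i$ leaves this rectangle through the top or the
  bottom.  It therefore drifts at most $3\eta$ horizontally per
  vertical distance~$A$.  Within the band $|y|\le6A$ it thus stays
  within $\eta+9\cdot3\eta$ of the line $x=2i$.  As it cannot hit a
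  lid, it ends between the lids, and the claim follows.

  Let $\mu_i=(y_{i-1}+y_i)/2$.  If $\mu_i$ were farther than $2\gamma$
  from both $a_i$ and~$-a_i$, then $[\mu_i-\gamma,\mu_i+\gamma]$ would
  lie in one of the intervals~$J$ of the $i$th fence.  By~$(*)$, the
  edge $v_{i-1}v_i$ would hit that fence.  Hence
  $|(-1)^i\mu_i-s_ia_i|\le2\gamma$ for some sign~$s_i$.  Since
  $y_0=y_m=0$, we have $\sum_i(-1)^i\mu_i=0$, and so
  $|\sum_i s_ia_i|\le2m\gamma=1/2$.  The sum is an integer, so it is
  zero.
\end{proof}

\begin{theorem}\label{thm:hardness}
  Deciding whether $\shift(G,\delta)\le K$ is NP-hard.  For every
  constant $\eps\in(0,1]$, it is also NP-hard to approximate
  $\shift(G,\delta)+1$ within a factor of~$n^{1-\eps}$.  Both
  statements hold even if $G$ is a forest.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:gap} with $N=(16m^2)^{\lceil1/\eps\rceil}$,
  which is polynomial in~$m$.  The choice $K=m-1$ gives the first
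  statement.  On a solvable instance, an $n^{1-\eps}$-approximation
  returns at most
  \[
    m\,(16mN)^{1-\eps}\le16m^2N^{1-\eps}\le N.
  \]
  On any other instance it returns at least $N+1$.  So it decides
  \textsc{Partition}.
\end{proof}

\begin{remark}
  As in~\cite{goaoc}, the coordinates have polynomial bit length.
  Since \textsc{Partition} is only weakly NP-hard, our reduction says
  nothing about drawings on a grid of polynomial size.
\end{remark}

\section{Planar Graphs: Lower Bound}\label{sec:lower}

Adding edges cannot increase $\fix(G)$, so we mostly work with
triangulations.

\subsection{Definitions and notation}

A \emph{chord} of a path is an edge that joins two non-consecutive
vertices of the path.  A path without chords is \emph{induced}.  A
\emph{disc} is a simple plane graph whose outer face is bounded by a
cycle and whose inner faces are triangles.  In a plane triangulation,
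each cycle together with its interior is a disc.

A path $\Pi=w_1,\dots,w_l$ in a plane triangulation is
\emph{one-sided} if the outer face is $uw_1w_l$ for a vertex
$u\notin\Pi$, and no chord of~$\Pi$ lies inside the cycle
$u,w_1,\dots,w_l$.  All chords then lie on the other side of~$\Pi$.
Hence there are no chords $w_aw_c$ and $w_bw_d$ with $a<b<c<d$, as
they would cross.

A drawn path is \emph{monotone} if the abscissae of its vertices
strictly increase.  A set lies \emph{under} a monotone path~$P$ if each
of its points is on~$P$ or vertically below a point of~$P$.  We define
\emph{over} symmetrically.  The only geometric fact that we need is
the following.

\begin{observation}\label{obs:far}
  Let $P$ be a monotone path and let $\xi$ be a real number.  If $y$
  is large enough, then each segment from $(\xi,y)$ to a vertex of~$P$
  meets the region under~$P$ only in that vertex.  In particular, no
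  two of these segments overlap.
\end{observation}

\begin{proof}
  Take $(\xi,y)$ higher than all of~$P$, and so high that each of the
  segments is vertical or steeper than every edge of~$P$.
\end{proof}

We call such a point \emph{far above}~$P$.  Points \emph{far below}~$P$
are defined symmetrically.

\subsection{Basic idea}

Suppose that a disc is bounded by an apex and an induced path, and
that the path is already drawn monotone.  We will see that the disc
can be completed if we are free to send the apex far away.  The part
of the graph on $u$'s side of~$\Pi$ is such a disc, with apex~$u$.
The other side splits into such discs, one for each vertex at which a
chord starts, and that vertex is the apex.  We can therefore fix
vertices at which no chord starts.  For one of the two directions
of~$\Pi$, these are more than half of its vertices.

\subsection{Description of the algorithm}\label{sub:algorithm}

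Let $\Pi=w_1,\dots,w_l$ be a one-sided path in a triangulation~$G$.
Let $I$ be the set of vertices of~$\Pi$ that have no chord to a later
vertex.  For $i<l$, let $i^*$ be the largest index such that $w_{i^*}$
is adjacent to~$w_i$.  Thus $w_i\in I$ if and only if $i^*=i+1$.  Let
\[
  Q_i=w_i,\,w_{i^*},\,w_{i^{**}},\,\dots,\,w_l .
\]
This path is induced, since each step goes as far along~$\Pi$ as
possible.

For $i<l$, let $B_i$ be the edge $w_iw_{i+1}$ if $w_i\in I$, and the
disc bounded by $w_i,w_{i+1},\dots,w_{i^*}$ otherwise.  Let $H_i$ be
the union of the graphs~$B_h$ over all edges $w_hw_{h^*}$ of~$Q_i$,
and let $H_l$ be the single vertex~$w_l$.  In other words, $H_i$ is
the part of~$G$ between $Q_i$ and $\Pi_i=w_i,w_{i+1},\dots,w_l$.

If $w_i\in I$, then $H_i$ is $H_{i+1}$ with the pendant edge
$w_iw_{i+1}$ added.  If $w_i\notin I$, then $Q_{i+1}$ visits
$w_{i^*}$, since it cannot cross the chord $w_iw_{i^*}$.  Let $R_i$ be
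the subpath of $Q_{i+1}$ from $w_{i+1}$ to~$w_{i^*}$, and let $D_i$ be
the disc bounded by the cycle through $w_i$ and~$R_i$.  Each edge
$w_hw_{h^*}$ of~$R_i$ cuts $B_h$ off~$B_i$, and what remains is~$D_i$.
Hence
\[
  H_i=H_{i+1}\cup D_i \qquad\text{and}\qquad H_{i+1}\cap D_i=R_i .
\]
Finally, let $D_0$ be the disc bounded by $u,w_1,\dots,w_l$.  Since
$1^*=l$, we have $G=H_1\cup D_0$ and $H_1\cap D_0=\Pi$.

The algorithm draws $H_l,H_{l-1},\dots,H_1$ and then~$D_0$.  A vertex
of~$I$ goes to a prescribed point, any other vertex of~$\Pi$ goes far
below the current drawing, and $u$ goes far above it.  No vertex is
moved after it has been placed.

\subsection{Correctness of the algorithm}

We first show that $I$ can be assumed to be large.

\begin{lemma}\label{lem:count}
  After reversing~$\Pi$ if necessary, $|I|\ge(l+1)/2$.
\end{lemma}

\begin{proof}
  Let $I'$ be the set of vertices of~$\Pi$ that have no chord to an
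  earlier vertex.  For each $i<l$ we have $w_i\in I$ or
  $w_{i+1}\in I'$, since a forward chord at~$w_i$ would cross a
  backward chord at~$w_{i+1}$.  In addition, $w_l\in I$ and
  $w_1\in I'$.  Thus $|I|+|I'|\ge l+1$, and reversing~$\Pi$ exchanges
  the two sets.
\end{proof}

The next lemma draws a single disc, except for its apex.

\begin{lemma}\label{lem:disc}
  Let $D$ be a disc with boundary cycle $v,r_1,\dots,r_k$ such that
  $R=r_1,\dots,r_k$ is induced in~$D$.  Let $P$ be the path from $r_1$
  to~$r_k$ formed by the neighbors of~$v$ in their order around~$v$.
  Then every monotone drawing of~$R$ extends to a plane drawing of
  $D-v$ in which $P$ is monotone, and which lies over~$R$ and
  under~$P$.
\end{lemma}

\begin{proof}
  We use induction on the number of vertices.  If all vertices of~$P$
  lie on~$R$, then $P=R$, since $R$ is induced.  The triangles at~$v$
  then fill~$D$, so $D-v=R$ and we are done.

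  Otherwise $P$ contains an inner vertex of~$D$.  We claim that some
  inner vertex~$z$ on~$P$ is incident to no chord of~$P$.  This is
  clear if $P$ has no chord.  If it has one, take a chord $qq'$ whose
  ends are closest along~$P$.  The vertices of~$P$ between $q$
  and~$q'$ lie inside the triangle $vqq'$, and the remaining ones
  other than $q,q'$ lie outside.  Any vertex~$z$ between $q$ and~$q'$
  is therefore inner, and a chord at~$z$ would have closer ends
  than~$qq'$.

  Let $p$ and $p'$ be the predecessor and the successor of~$z$ on~$P$.
  The neighbors of~$z$ other than~$v$ form a path~$Z$ from $p$ to~$p'$
  that meets~$P$ only in its ends.  Hence contracting $vz$ into~$v$,
  and merging the two pairs of parallel edges, gives a smaller disc
  with the same boundary.  Its path~$P'$ arises from~$P$ by replacing
  $p,z,p'$ with~$Z$.  By induction we can draw $D-v-z$ over~$R$ and
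  under the monotone path~$P'$.

  Put $z$ far above~$P'$, at an abscissa strictly between those of $p$
  and~$p'$.  By Observation~\ref{obs:far}, the drawing stays plane and
  over~$R$.  The path~$P$ is monotone, and its part $p,z,p'$ passes
  over~$Z$ and over all edges from~$z$ to~$Z$.  So the drawing lies
  under~$P$.
\end{proof}

We now carry out the sweep.

\begin{lemma}\label{lem:sweep}
  For all points $p_1,\dots,p_l$ with strictly increasing abscissae,
  $G$ has a plane drawing in which each $w_i\in I$ lies at~$p_i$.
\end{lemma}

\begin{proof}
  Each $w_i$ will get the abscissa of~$p_i$, so the paths $\Pi_i$ and
  $Q_i$ will be monotone.  For $i=l,\dots,1$ we construct a plane
  drawing of~$H_i$ that lies under~$\Pi_i$ and over~$Q_i$.  We start
  with $w_l$ at~$p_l$.  Now let $i<l$.

  If $w_i\in I$, put $w_i$ at~$p_i$.  The only new edge lies to the
  left of the old drawing and extends both $\Pi_{i+1}$ and~$Q_{i+1}$.

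  If $w_i\notin I$, apply Lemma~\ref{lem:disc} upside down to~$D_i$.
  This draws $D_i-w_i$ under~$R_i$ and over the monotone path~$P$
  formed by the neighbors of~$w_i$ in~$D_i$.  Since $H_{i+1}$ lies
  over $Q_{i+1}\supseteq R_i$, the two drawings meet only in~$R_i$.
  Their union is plane, and it lies under~$\Pi_{i+1}$ and over the
  monotone path $P\cup Q_{i^*}$.  Put $w_i$ far below this path, at
  the abscissa of~$p_i$.  By Observation~\ref{obs:far}, the edges
  from~$w_i$ to~$P$ create no crossing, and they all pass under~$P$.
  In particular, the highest of them is $w_iw_{i+1}$, and the lowest
  is $w_iw_{i^*}$.  So $H_i$ lies under~$\Pi_i$ and over~$Q_i$.

  At the end, $H_1$ lies under~$\Pi$.  As $\Pi$ is one-sided, it is
  induced in~$D_0$.  Lemma~\ref{lem:disc} draws $D_0-u$ over~$\Pi$ and
  under the monotone path formed by the neighbors of~$u$.  Putting $u$
  far above this path completes a plane drawing of~$G$.
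\end{proof}

\begin{theorem}\label{thm:main}
  Let $G$ be a plane triangulation with a one-sided path~$\Pi$ on $l$
  vertices.  Every drawing~$\delta$ of~$G$ can be untangled while at
  least $\sqrt{(l+1)/2}$ vertices of~$\Pi$ stay fixed.  In particular,
  $\fix(G)\ge\sqrt{(l+1)/2}$.
\end{theorem}

\begin{proof}
  Direct $\Pi$ as in Lemma~\ref{lem:count}, and choose the axes so
  that the vertices have distinct abscissae in~$\delta$.  By
  Theorem~\ref{thm:es}, there is a set $F\subseteq I$ with
  $|F|\ge\sqrt{(l+1)/2}$ whose abscissae are monotone along~$\Pi$.
  After reversing the $x$-axis if necessary, they increase.  Put
  $p_i=\delta(w_i)$ for $w_i\in F$, choose the other points~$p_i$ so
  that all abscissae increase, and apply Lemma~\ref{lem:sweep}.
\end{proof}

\subsection{Finding a suitable path}

We use the same two kinds of paths as Goaoc et al., with Menger's
theorem in place of Schnyder woods.

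\begin{lemma}\label{lem:degree}
  A triangulation~$G$ of maximum degree~$\Delta$ satisfies
  $\fix(G)\ge\sqrt{(\Delta+1)/2}$.
\end{lemma}

\begin{proof}
  Embed $G$ with a vertex~$u$ of degree~$\Delta$ on the outer face.
  The neighbors of~$u$ form a one-sided path, so
  Theorem~\ref{thm:main} applies with $l=\Delta$.
\end{proof}

\begin{corollary}\label{cor:outer}
  An outerplanar graph~$G$ with $n$ vertices satisfies
  $\fix(G)\ge\sqrt{(n+1)/2}$.
\end{corollary}

\begin{proof}
  We may assume that $n\ge3$ and that $G$ is maximal outerplanar.  Add
  a new vertex~$u$ adjacent to all others.  In the resulting
  triangulation, the neighbors of~$u$ form a one-sided path on $n$
  vertices.  The vertices fixed by Theorem~\ref{thm:main} lie on this
  path, so they belong to~$G$.
\end{proof}

\begin{lemma}\label{lem:diameter}
  A triangulation~$G$ of diameter~$d$ satisfies $\fix(G)\ge\sqrt d$.
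\end{lemma}

\begin{proof}
  We may assume that $d\ge2$; then $G$ is 3-connected.  Take vertices
  $s$ and~$v$ at distance~$d$, and make a face $stu$ the outer face.
  By Menger's theorem, there are paths $\pi_s,\pi_t,\pi_u$ from~$v$ to
  $s,t,u$ that share only~$v$.  Choose them with minimum total length,
  so that each is induced.  Let $\Pi=\pi_s\cup\pi_t$.  A chord
  of~$\Pi$ on the side of~$u$ would join $\pi_s-v$ to $\pi_t-v$ and
  thus cross~$\pi_u$.  So $\Pi$ is one-sided.  It has at least
  $d+(d-1)$ edges, and Theorem~\ref{thm:main} applies with $l\ge2d$.
\end{proof}

\begin{theorem}\label{thm:planar}
  A planar graph~$G$ with $n\ge4$ vertices satisfies
  $\fix(G)\ge\sqrt{\frac{(\log n)-1}{\log\log n}}$, where
  $\log=\log_2$.
\end{theorem}

\begin{proof}
  We may assume that $G$ is a triangulation.  Let $\Delta\ge3$ be its
  maximum degree, let $d$ be its diameter, and put $\lambda=\log n$.
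  If $\Delta\le\lambda$, then
  $n\le1+\Delta+\dots+\Delta^d\le2\lambda^d$.  Hence
  $d\ge(\lambda-1)/\log\lambda$, and we use Lemma~\ref{lem:diameter}.
  If $\Delta>\lambda$, then the standard inequality
  $\log\lambda\ge\ln\lambda\ge2(\lambda-1)/(\lambda+1)$ gives
  $(\Delta+1)/2\ge(\lambda-1)/\log\lambda$, and we use
  Lemma~\ref{lem:degree}.
\end{proof}

\begin{remark}
  For rational input, the construction takes polynomial time.  Each
  abscissa can be taken from the input, interpolated along~$\Pi$, or
  chosen as the mean of two earlier ones, so all abscissae have
  polynomial bit length.  Let $W$ and~$g$ be the largest and the
  smallest positive difference between them.  If $Y\ge1$ bounds the
  absolute values of the ordinates used so far, then the ordinate
  $\pm\lceil2Y(1+W/g)\rceil$ is far enough for
  Observation~\ref{obs:far}.  Each of the $n$ placements thus adds
  only polynomially many bits.
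\end{remark}

\section{Conclusions}

The hardness of untangling comes down to a telescoping sum, and the
lower bound along a one-sided path comes down to placing one vertex at
a time far away.  We have not revisited the upper bounds of Goaoc et
al., their PSPACE bounds, or their results on one-bend drawings.

Two questions are suggested by the proofs.  Does
Theorem~\ref{thm:hardness} hold for forests drawn on a grid of
polynomial size?  And can the second half of the proof of Bose et
al.~\cite{bose}, which deals with antichains, also be done by a sweep?
Together with Theorem~\ref{thm:main}, this would give an equally
elementary proof of their bound $\Omega(n^{1/4})$.

\end{document}
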